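\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\def\GK{{\rm GK}}
\def\Kdim{{\rm K.dim}}
\def\trdeg{{\rm tr.deg}}
\def\gr{{\rm gr}\,}
\def\End{{\rm End}}
\def\op{{\rm op}}
\def\t{\otimes}
\def\der{\partial}
\def\CD{{\cal D}}
\def\OO{{\cal O}}
\def\CM{{\cal M}}
\def\CE{{\cal E}}
\def\CH{{\cal H}}
\def\CV{{\cal V}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}

\begin{document}
\title{Bernstein's Inequality via Quotient Division Algebras, and Exact
Bounds for Commutative and Isotropic Subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All algebras are taken over a field $K$, and $\t=\t_K$. Modules are left
modules, and a subalgebra contains the identity of the ambient algebra.
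We write $Q(A)$ for the quotient ring of a prime Goldie algebra $A$, and
$C_D(S)$ for the centralizer of a subset $S$ in $D$. For a field $L$ of
characteristic zero, $A_n(L)$ is the Weyl algebra and $D_n(L)$ is its
quotient division algebra. An algebra is {\em somewhat commutative} if it
has a finite dimensional filtration whose associated graded algebra is
commutative and finitely generated.

Bavula \cite{Bav04} asks for an exact upper bound on the dimension of the
commutative subalgebras of a given algebra, and of the subfields of its
quotient ring. He shows that such bounds follow from lower bounds on the
Gelfand-Kirillov dimension of modules, that is, from inequalities of
Bernstein type. We prove inequalities of both kinds in which the correction
term is read off from the {\em quotient ring alone}. The algebra need not be
simple, and no filter dimension has to be computed.

{\bf Bernstein's inequality and its generalizations}. Bernstein \cite{Ber}
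proved that $\GK(M)\geq n$ for every nonzero $A_n$-module $M$. Gabber's
inequality $\GK(M)\geq\frac12\GK(A/{\rm ann}\,M)$ extends this to enveloping
algebras of algebraic Lie algebras, see \cite{KL}, Ch.~9. Losev \cite{Los}
proved the same inequality for simple modules over quantizations of Poisson
varieties with finitely many symplectic leaves, each having finite algebraic
fundamental group. For general somewhat commutative algebras it is false,
even for simple ones.

For a simple algebra $A$ of filter dimension $f$, the first filter inequality
\cite{Bav96} gives $\GK(M)\geq\GK(A)/(f+\max\{f,1\})$. The bounds of
\cite{Bav04} rest on it. The filter dimension is a Morita invariant
\cite{BH}, but it is known for few algebras.

{\bf A birational form of Bernstein's inequality}.

{\it Definition}. The {\bf centralizer length} $\ell(D)$ of a division
algebra $D$ is the supremum of the lengths $\ell$ of chains
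$$Z_0\supset Z_1\supset\cdots\supset Z_\ell$$
in which each $Z_i$ is the centralizer of a subset of $D$, and $Z_i$ is
infinite dimensional as a right vector space over $Z_{i+1}$.

{\it Example}. $\ell(D_n(K))\geq 2n$. Take the centralizers of the initial
segments of the sequence $x_1,\ldots,x_n,\der_1,\ldots,\der_n$. When $x_i$
(resp.\ $\der_i$) is adjoined, the powers of $\der_i$ (resp.\ $x_i$) lie in
the old centralizer. They are independent over the new one, as one sees by
taking repeated commutators with the adjoined element.

\begin{theorem}\label{main}
Let ${\rm char}\,K=0$, let $A$ be a prime somewhat commutative algebra, and
let $D$ be a division subalgebra of a matrix ring $M_s(Q(A))$. Let
$L\supseteq K$ be a field, and let $M$ be a finitely generated $A\t L$-module
which is faithful over $A$. Then
$$\GK_L(M)\geq\tfrac12\,\ell(D).$$
\end{theorem}

Here $\GK_L$ is the dimension over $L$. The case $L=K$ is the one to keep in
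mind. If $A$ is simple then every nonzero module is faithful.

A small module is usually torsion, so $Q(A)$ does not act on it. The next
result overcomes this difficulty. It says that a faithful module of dimension
$g$ forces the whole quotient ring to be a ring of formal matrix differential
operators in $g$ variables.

\begin{theorem}\label{embed}
Let $A$, $L$ and $M$ be as in Theorem \ref{main}, and let $g=\GK_L(M)$. Then,
for some $e\geq1$, there is a $K$-algebra embedding
$$Q(A)\hookrightarrow M_e\bigl(D_g(L)((z))\bigr),$$
where $z$ is a central indeterminate.
\end{theorem}

\begin{corollary}\label{cor}
Let ${\rm char}\,K=0$, and let $A$ be a prime somewhat commutative algebra.
In each of the following cases, $\GK(M)\geq n$ for all faithful finitely
generated $A$-modules $M$.
\begin{enumerate}
\item Some matrix ring over $Q(A)$ contains $D_n(K)$.
\item $\GK(A)=2n$, and $A$ is a subalgebra of the ring $\CD(X)$ of
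differential operators on a smooth irreducible affine variety of dimension $n$.
\end{enumerate}
\end{corollary}

{\it Proof}. Case 1 follows from Theorem \ref{main} and the example. In case
2, $Q(\CD(X))$ is finite dimensional over $Q(A)$ by \cite{BK}, so it embeds in
a matrix ring over $Q(A)$. It contains $D_n(K)$ by \cite{MR}, 15.2.6. $\Box$

Nothing is assumed here about symplectic leaves. For instance, the corollary
applies to the algebra generated by $\OO(X)$ and the vector fields tangent to
an arbitrary divisor.

{\bf Upper bounds for the transcendence degree of subfields}.

\begin{theorem}\label{sub1}
Let $A$ and $D$ be as in Theorem \ref{main}. Then every subfield
$L\supseteq K$ of a matrix ring over $Q(A)$ satisfies
$$\trdeg_K(L)\leq\GK(A)-\tfrac12\,\ell(D).$$
\end{theorem}

For an arbitrary finitely generated Ore domain $A$ which is not PI, Bell
\cite{Bell} proved Small's conjecture that the subfields of $Q(A)$ have
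transcendence degree at most $\GK(A)-1$. For the Weyl algebra $A_n$ the exact
bound is $\GK(A_n)-n$, by Resco \cite{Res}. The next theorem contains both
results. It needs no filtration with commutative associated graded algebra,
no chain condition, and no restriction on the characteristic.

{\it Definition}. A {\bf triangular system} of length $r\geq1$ in a division
algebra consists of finitely generated division subalgebras $E_1,\ldots,E_r$
and elements $x_i\in E_i$, $1\leq i<r$, such that
\begin{enumerate}
\item $x_i$ is transcendental over the centre of $E_i$,
\item $x_i$ commutes with $E_j$ whenever $i<j$,
\item $E_r$ is not PI.
\end{enumerate}
For example, $r$ mutually commuting copies of $D_1(K)$ form such a system. So
do the quotient rings of $r$ mutually commuting quantum planes whose
parameters are not roots of unity.

\begin{theorem}\label{sub2}
Let $A$ be a finitely generated domain of finite Gelfand-Kirillov dimension
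over any field $K$. Suppose that $Q(A)$ contains a triangular system of length
$r$. Then every subfield $L\supseteq K$ of a matrix ring over $Q(A)$ satisfies
$$\trdeg_K(L)\leq\GK(A)-r.$$
\end{theorem}

The field $L$ is arbitrary: it need not commute with any part of the system.

{\it Example}. Let $1\leq r\leq m$. Choose a complex $r\times m$ matrix
$(\alpha_{ij})$ of rank $r$ whose kernel contains no nonzero integer vector,
and put
$$A=\C[x_1^{\pm1},\ldots,x_m^{\pm1}][t_1;\delta_1]\cdots[t_r;\delta_r],
\qquad \delta_i=\sum_j\alpha_{ij}x_j\der/\der x_j .$$
This is a simple somewhat commutative domain with $\GK(A)=m+r$. Its quotient
ring contains $D_r(\C)$: take $r$ of the $x_j$ corresponding to a nonzero
minor, and the dual combinations of the $t_i$. The module induced from a point
of the torus has dimension $r$, and $\C(x_1,\ldots,x_m)$ has transcendence
degree $\GK(A)-r$. So the bounds of Theorems \ref{main}, \ref{sub1} and
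\ref{sub2} are all attained. For $m>r$ the inequality
$\GK(M)\geq\frac12\GK(A)$ fails.

{\bf Isotropic subfields and algebraic Darboux coordinates}. For a Poisson
algebra which is generically symplectic of dimension $2n$, isotropic (that is,
Poisson commutative) subalgebras have dimension at most $n$; compare
\cite{Bav04}, Section 4. The harder question is whether this bound is attained.

A {\bf conical symplectic singularity} is a normal variety $X={\rm Spec}\,P$,
where $P=\bigoplus_{i\geq0}P_i$ and $P_0=\C$, with a symplectic form $\omega$
of positive weight on its smooth locus which extends regularly to a resolution
\cite{Bea}.

\begin{theorem}\label{darb}
Let $X$ be a conical symplectic singularity of dimension $2n>0$. There is a
finite field extension $F$ of $\C(X)$, and there are $u_1,\ldots,u_{2n}\in F$,
such that
$$\omega=\sum_{i=1}^n du_i\wedge du_{n+i}.$$
In particular, $\C(u_1,\ldots,u_n)$ is an isotropic subfield of the largest
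possible transcendence degree.
\end{theorem}

Thus the Poisson analogue of the Gelfand-Kirillov conjecture \cite{GK} holds,
up to finite extension, for every conical symplectic singularity. Each of them
carries a completely integrable system with algebraic integrals. The extension
cannot be omitted, since $(V\oplus V^*)/G$ is not rational for the finite
groups $G$ of \cite{Sal} and faithful $V$. The proof uses the recent theorem
of Xu \cite{Xu} on rational curves in the smooth locus of a Fano variety.

{\it Remark}. We do not prove that $\ell(D)$ can be replaced in Theorem
\ref{main} by the generic rank of the Poisson bracket on $\gr A$. So we do not
claim that this theorem contains those of Gabber and Losev. Nor do we prove a
quantum version of Theorem \ref{darb}.

Theorems \ref{main} and \ref{embed} are proved in Section \ref{s2}, Theorems
\ref{sub1} and \ref{sub2} in Section \ref{s3}, and Theorem \ref{darb} in
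Section \ref{s4}.

\section{Proofs of Theorems \ref{main} and \ref{embed}}\label{s2}

We use the following facts about a somewhat commutative algebra (\cite{MR},
Ch.~8). It is Noetherian. The Gelfand-Kirillov dimension of a finitely
generated module $M$ equals the Krull dimension of $\gr M$ for any good
filtration, and it is exact on short exact sequences. In a descending chain of
submodules of $M\neq0$, only finitely many factors have dimension $\GK(M)$.

A nonzero module is called {\em pure} if all its nonzero submodules have the
same dimension. The next construction is in the spirit of microlocalization at
the generic points of the characteristic variety.

\begin{proposition}\label{formal}
Let $B$ be a somewhat commutative algebra over a field $L$ of characteristic
zero, and let $M$ be a finitely generated pure $B$-module of dimension $g$.
Put $\Delta=D_g(L)((z))$. Then there are a nonzero finite dimensional left
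$\Delta$-space $N$ and an $L$-algebra homomorphism $B\to\End_\Delta(N)$ whose
kernel annihilates $M$.
\end{proposition}

{\it Proof}. Choose a good filtration of $M$, and form the Rees algebra
$R=\bigoplus B_iz^i$ and the Rees module $\CM=\bigoplus M_iz^i$. Then $R$ is
Noetherian, $R/zR=\gr B$, $\CM/z\CM=\gr M$, and $R[z^{-1}]=B[z^{\pm1}]$. Let
$t_1,\ldots,t_g\in R$ lift a homogeneous system of parameters of $\gr M$. Then
$\gr M$ is a finitely generated module of rank $e>0$ over the polynomial
algebra $P=L[T_1,\ldots,T_g]$, where $T_i$ acts as $t_i$.

{\it Step 1: a commuting action of the Weyl algebra.} Fix $n\geq1$ and put
$\overline R=R/z^nR$. Let $s=(s_1,\ldots,s_g)$ be central indeterminates, and let
$$U=\exp(s_1t_1)\cdots\exp(s_gt_g)\in\overline R[[s]].$$
Since $[R,R]\subseteq zR$, each ${\rm ad}\,t_i$ is nilpotent on $\overline R$.
Hence $\theta(a)=U^{-1}aU$ defines an $L[s]$-algebra automorphism of the
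{\em polynomial} ring $\overline R[s]$. It preserves $J[s]$ for every ideal $J$
of $\overline R$. Likewise,
$$\tau_i:=U^{-1}\frac{\der U}{\der s_i}
=e^{-s_g{\rm ad}\,t_g}\cdots e^{-s_{i+1}{\rm ad}\,t_{i+1}}(t_i)$$
belongs to $\overline R[s]$, and $\tau_i\equiv t_i$ modulo $z$.

Let $X$ be an $\overline R$-module. On $X[[s]]$ consider the operators
$$\theta(a)\ \ (a\in\overline R),\qquad s_i,\qquad
\nabla_i=\der/\der s_i+\tau_i .$$
They are the conjugates by $U$ of $a$, $s_i$ and $\der/\der s_i$, and they
preserve $X[s]$. So the $s_i$ and $\nabla_i$ make $X[s]$ an $A_g(L)$-module,
and $\theta$ gives a commuting action of $R$. Put
$$F(X)=D_g(L)\t_{A_g(L)}X[s].$$
The construction does not depend on $n$. It defines an exact functor on the
$R$-modules killed by a power of $z$, with two properties.

(a) If $zX=0$ then $X[s]=A_g(L)\t_PX$, where $T_i$ is identified with
$\nabla_i$. Hence the dimension of $F(X)$ over $D_g(L)$ is the rank of $X$
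over $P$.

(b) $JF(X)=F(JX)$ for every ideal $J$ of $R$. Indeed,
$\theta(J)X[s]=\theta(J[s])X[s]=(JX)[s]$.

{\it Step 2: the space $N$.} Multiplication by $z^i$ identifies $\gr M$ with
$z^i\CM/z^{i+1}\CM$. By exactness and (a), $F(\CM/z^n\CM)$ is free of rank $e$
over $D_g(L)[z]/(z^n)$. Therefore
$$N_0=\varprojlim F(\CM/z^n\CM)$$
is free of rank $e$ over $D_g(L)[[z]]$, and $N_0/z^nN_0=F(\CM/z^n\CM)$. The
ring $R$ acts on $N_0$ by endomorphisms. So $B\subseteq R[z^{-1}]$ acts on the
$\Delta$-space $N=N_0[z^{-1}]$.

{\it Step 3: the kernel.} Let $I$ be the kernel of this action, and let
$J=\bigoplus(I\cap B_i)z^i$. Then $JN_0=0$. By (b), $F$ vanishes on
$J\CM/(J\CM\cap z^n\CM)$ for every $n$. The Artin-Rees lemma for the central
element $z$ gives $J\CM\cap z^n\CM\subseteq zJ\CM$ for large $n$. Hence
$F(J\CM/zJ\CM)=0$.

The module $J\CM/zJ\CM$ is a subquotient of $\CM/z^n\CM$ killed by $z$, so it
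is finitely generated over $P$. By (a) it is torsion, so its Krull dimension is
less than $g$. It is the associated graded module of a good filtration on $IM$.
Since $M$ is pure, $IM=0$. $\Box$

{\bf Proof of Theorem \ref{embed}}.

Filter $M$ by its largest $A\t L$-submodules of dimension at most $j$, for
$0\leq j\leq g$. The nonzero factors are pure. A product of their annihilators
in $A$ kills $M$. As $A$ is prime, one of the factors is faithful over $A$.
Since $D_j(L)\subseteq D_g(L)$, we may replace $M$ by that factor.

Proposition \ref{formal}, applied to $B=A\t L$, gives a finite dimensional
$\Delta$-space $N$ on which $A$ acts faithfully. It has finite length as an
$A\t\Delta$-module. By primeness again, one of its composition factors $N'$ is
faithful over $A$.

The regular elements of $A$ form an Ore set. So the vectors of $N'$ killed by
some regular element form an $A\t\Delta$-submodule. If this were all of $N'$,
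a single regular element would kill a $\Delta$-basis, and hence all of $N'$.
This contradicts faithfulness. So regular elements act injectively, and
therefore bijectively. The action extends to a homomorphism
$Q(A)\to\End_\Delta(N')$, which is injective because $Q(A)$ is simple. Finally,
$\End_\Delta(N')$ is a matrix ring over $\Delta^\op\simeq\Delta$. $\Box$

{\bf Centralizers and bimodules}. The following lemma is a form of the
classical linear independence argument of Galois theory. It is valid in any
characteristic.

\begin{lemma}\label{rows}
Let $E$ be a division subalgebra of a division algebra $D$. Let
$c_1,\ldots,c_m\in D$ be right linearly independent over $Z=C_D(E)$. Then the
rows $(c_1e,\ldots,c_me)$, $e\in E$, span $D^m$ as a left $D$-space.
\end{lemma}

{\it Proof}. Their span $Y$ is stable under conjugation by the nonzero elements
of $E$. The reduced row echelon basis of $Y$ is unique, so its entries lie in
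$Z$. If $Y\neq D^m$, some nonzero column $(d_j)$ over $Z$ is annihilated by this
basis, and hence by $Y$. Then $\sum c_jd_j=0$, a contradiction. $\Box$

The idea of measuring a division algebra by dimensions of its tensor products
comes from Resco \cite{Res} and Stafford \cite{Sta}. We use a completed tensor
product.

\begin{proposition}\label{length}
Let ${\rm char}\,L=0$, and let $D$ be a division $K$-subalgebra of
$M_e(D_g(L)((z)))$. Then $\ell(D)\leq2g$.
\end{proposition}

{\it Proof}. Put
$$G=M_e(D_g(L)),\qquad S=G((z)),\qquad T=G\t_LG^\op,\qquad \Lambda=T((z)).$$
The ring $T$ is a matrix ring over an iterated Ore localization of
$A_{2g}(L)$. So it is Noetherian, and $\Kdim(T)\leq2g$ by \cite{RG}.

Send a left ideal of $\Lambda$ to the left ideal of $T$ formed by the lowest
coefficients of its elements. This map preserves strict inclusions. Indeed,
suppose $I\subseteq I'$ have the same image. Lift finitely many generators of
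the image to $I$. Successive approximation shows that the lifts generate $I'$.
Hence $\Lambda$ is left Noetherian and $\Kdim(\Lambda)\leq2g$.

The inclusion $D\subseteq S$ gives a homomorphism $D\t D^\op\to\Lambda$. Left
and right multiplication make $S$ a $\Lambda$-module.

Let $Z_0\supset\cdots\supset Z_\ell$ be a chain as in the definition of
$\ell(D)$, and put $E_i=C_D(Z_i)$. Then $E_i\subseteq E_{i+1}$ and
$Z_i=C_D(E_i)$. Define
$$P_i=D\t_{E_i}D,\qquad X_i=\Lambda\t_{D\t D^\op}P_i .$$
Each $X_i$ is a cyclic $\Lambda$-module. It is nonzero, because multiplication
is a nonzero bimodule map $P_i\to S$.

Given $m\geq1$, choose $c_1,\ldots,c_m\in Z_i$ right linearly independent over
$Z_{i+1}$. They commute with $E_i$, so there is a bimodule map
$$P_i\to P_{i+1}^{\,m},\qquad y\t q\mapsto(yc_1\t q,\ldots,yc_m\t q).$$
For $a\in E_{i+1}$ it sends $y\t aq$ to $(yc_1a\t q,\ldots,yc_ma\t q)$. By
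Lemma \ref{rows} it is surjective. Tensor products are right exact, so $X_i$
maps onto $X_{i+1}^{\,m}$ for every $m$.

Let $\alpha=\Kdim(X_{i+1})\geq0$. Suppose $\Kdim(X_i)=\alpha$. Then the
Noetherian module $X_i$ has finite length modulo the modules of Krull dimension
less than $\alpha$. The corresponding length of its quotient $X_{i+1}^{\,m}$
is at least $m$, which is impossible for large $m$. Therefore
$$2g\geq\Kdim(X_0)>\Kdim(X_1)>\cdots>\Kdim(X_\ell)\geq0,$$
and $\ell\leq2g$. $\Box$

{\bf Proof of Theorem \ref{main}}.

By Theorem \ref{embed}, $D$ embeds in $M_{se}(D_g(L)((z)))$ with
$g=\GK_L(M)$. Apply Proposition \ref{length}. $\Box$

\section{Transcendence Degree of Subfields, Proofs of Theorems \ref{sub1}
and \ref{sub2}}\label{s3}

{\bf Proof of Theorem \ref{sub1}}.

We follow the Krull dimension argument of \cite{Res} and \cite{Bav04}, with
Theorem \ref{main} as the input. We may assume that $L=K(t_1,\ldots,t_m)$ is
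purely transcendental. Put $Q=Q(A)$ and $h=\lceil\ell(D)/2\rceil$. This number
is finite, by Theorem \ref{main} applied to the module $A$.

We claim that every finitely generated $A\t L$-module $M$ with $Q\t_AM\neq0$
satisfies
$$\Kdim_{Q\t L}(Q\t_AM)\leq\GK_L(M)-h.$$
Such an $M$ is faithful over $A$, since every nonzero ideal of $A$ contains a
regular element. So the right hand side is nonnegative by Theorem \ref{main}.
We use induction on $\GK_L(M)$. A descending chain in $Q\t_AM$ is the
localization of a descending chain in $M$. All but finitely many factors of the
latter have smaller dimension than $M$. By induction, their localizations are
zero or have Krull dimension at most $\GK_L(M)-1-h$. This proves the claim.

Taking $M=A\t L$ gives $\Kdim(Q\t L)\leq\GK(A)-h$. If $L\subseteq M_k(Q)$ then
$M_k(Q)\t L$ is free over $L\t L$. Hence
$$m=\Kdim(L\t L)\leq\Kdim(M_k(Q)\t L)\leq\GK(A)-h.\quad\Box$$

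{\bf An isoperimetric form of Bernstein's inequality}. Isoperimetric
inequalities for subspaces of a division algebra were introduced by Zhang
\cite{Zha} and used by Bell \cite{Bell}. As they do, we cut a subspace into
small slices. Here the subspace lies in an arbitrary module over an arbitrary
extension of the base field.

Let $\CV$ be a finite set of linear operators on a vector space $M$. For a
finite dimensional subspace $W$ put
$$W^+=W+\sum_{v\in\CV}vW,\qquad b_\CV(W)=\dim(W^+/W).$$
A chain of subspaces $0=M_0\subseteq\cdots\subseteq M_q$ of $M$ defines the
{\em slices} $W_j=(W\cap M_j)/(W\cap M_{j-1})\subseteq M_j/M_{j-1}$.
Telescoping gives
\begin{equation}\label{tel}
\sum_j\dim\bigl((W^+)_j/W_j\bigr)\leq b_\CV(W).
\end{equation}
If every $M_j$ is $\CV$-stable then $(W_j)^+\subseteq(W^+)_j$, and so
\begin{equation}\label{slice}
\sum_jb_\CV(W_j)\leq b_\CV(W).
\end{equation}

\begin{lemma}\label{free}
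Let $M$ be a torsion-free module over a polynomial ring $L[x]$, let $\CV$ be a
finite set of $L[x]$-linear operators, and let $W\subseteq M$ be a finite
dimensional $L$-subspace. Let $L'=L(\lambda_1,\ldots,\lambda_q)$ be purely
transcendental, and let $F_j=M\t_{L[x]}L'$, where $x$ acts on $L'$ as
$\lambda_j$. For large $q$ there are $L'$-subspaces $W_j\subseteq F_j$ such that
$$\sum_j\dim W_j=\dim W,\qquad\sum_jb_\CV(W_j)\leq b_\CV(W),\qquad
\dim W_j\leq b_{\{x\}}(W).$$
\end{lemma}

{\it Proof}. The $L[x]$-module $L[x]W$ is free, say of rank $\rho$. For all $k$,
$$(k+1)\rho\leq\dim(W+xW+\cdots+x^kW)\leq\dim W+k\,b_{\{x\}}(W).$$
Hence $\rho\leq b_{\{x\}}(W)$.

In a basis of $L[x]W$, the elements of $W\t_LL'$ are vectors of polynomials of
bounded degree. Since $L'$ is flat over $L[x]$, such a vector maps to zero in
$F_j$ only if it vanishes at $\lambda_j$. So for large $q$ the map
$W\t_LL'\to\bigoplus F_j$ is injective. Slice its image by the partial sums
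$F_1\oplus\cdots\oplus F_j$. The $j$th slice lies in the image of $W\t_LL'$ in
$F_j$, which has dimension $\rho$. Now apply (\ref{slice}). $\Box$

\begin{lemma}\label{eigen}
Let a finite set $V$ generate $E$ as a division algebra, and let $x\in E$ be
transcendental over the centre of $E$. Let $W$ be a finite dimensional
$L$-subspace of an $E\t L$-module $M$. Then for every $\lambda\in L$,
$$\dim\bigl(W\cap\ker(x-\lambda)\bigr)\leq b_V(W).$$
\end{lemma}

{\it Proof}. Put $C=C_E(x)$ and $N=\ker(x-\lambda)$. By Lemma \ref{rows}, the
image of the left $C$-linear map $a\mapsto(xa,x^2a,\ldots,x^ma)$ spans $E^m$
for every $m$. So $E$ has infinite left dimension over $C$. The same argument
in $E^\op$ shows that the right dimension is infinite.

The space $N$ is a left $C$-space, and the map $E\t_CN\to M$ is injective. To
see this, take a shortest nontrivial relation $\sum a_iu_i=0$ with $a_i\in E$
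and with the $u_i$ in a $C$-basis of $N$. We may assume that $a_1=1$. Applying
$x-\lambda$ gives the shorter relation $\sum[x,a_i]u_i=0$. So all $a_i\in C$, a
contradiction.

Let $Y_j$ be the right $C$-span of the words of length at most $j$ in $V$. The
$Y_j$ increase strictly. Otherwise some $Y_j$ would be stable under $V$; being
finite dimensional, it would be stable under $E$, and so equal to $E$. Thus for
any $q$ there is a word $v_q\cdots v_1\notin Y_{q-1}$. Then
$g_j:=v_j\cdots v_1\notin Y_{j-1}$ for all $j\leq q$.

Slice $W$ by the chain $0\subseteq N=Y_0N\subseteq Y_1N\subseteq\cdots$,
numbering the slices so that $W_0=W\cap N$. Choose $q$ with $W_q=0$. Since
$Y_jN/Y_{j-1}N=(Y_j/Y_{j-1})\t_CN$, the word $g_j$ induces an injective map
$\bar g_j:N\to Y_jN/Y_{j-1}N$. Put
$$U_j=\{u\in W_0\mid\bar g_iu\in W_i\ {\rm for}\ 1\leq i\leq j\}.$$
Then $U_0=W_0$ and $U_q=0$. The map $\bar g_j$ embeds $U_{j-1}/U_j$ in
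$(W^+)_j/W_j$. The lemma follows from (\ref{tel}). $\Box$

\begin{proposition}\label{iso}
Let a division algebra $D$ contain a triangular system of length $r$, and let
$m\geq0$. There are a finite set $V\subseteq D$ and a constant $c>0$ with the
following property. Let $L\supseteq K$ be any field, and let $M$ be any
$D\t L[t_1,\ldots,t_m]$-module which is torsion-free over $L[t_1,\ldots,t_m]$.
Put $\CV=V\cup\{t_1,\ldots,t_m\}$. Then every nonzero finite dimensional
$L$-subspace $W\subseteq M$ satisfies
$$b_\CV(W)\geq c\,(\dim W)^{1-\frac1{r+m}}.$$
\end{proposition}

{\it Proof}. Let $V=V_1\cup\cdots\cup V_r$, where $V_i$ is a finite generating
set of $E_i$, containing $x_i$ if $i<r$. Write $b=b_\CV(W)$. We use induction
on $n=r+m$.

Let $n=1$. If $b=0$ then $K\langle V\rangle$ acts on $W$. The action is
faithful, because nonzero elements of $D$ are invertible. Then
$K\langle V\rangle$ is PI, and so is its quotient ring $E_1$, a contradiction.
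Hence $b\geq1$.

Let $n>1$. We shall find spaces $W_j$ to which the case $n-1$ applies, with a
set of operators $\CV'\subseteq\CV$, such that
\begin{equation}\label{three}
\sum_j\dim W_j=\dim W,\qquad\sum_jb_{\CV'}(W_j)\leq b,\qquad\dim W_j\leq2b.
\end{equation}
This suffices. Indeed, (\ref{three}) forces $b>0$, and summing over the nonzero
$W_j$ gives
$$b\geq c'\sum_j(\dim W_j)^{1-\frac1{n-1}}\geq c'(2b)^{-\frac1{n-1}}\dim W.$$
This rearranges to the required inequality.

If $m>0$, apply Lemma \ref{free} with $x=t_m$ and $\CV'=\CV\setminus\{t_m\}$.
The modules $F_j$ are torsion-free over $L'[t_1,\ldots,t_{m-1}]$, because $M$
embeds in a vector space over $L(t_1,\ldots,t_m)$. So (\ref{three}) holds.

Now let $m=0$ and $r>1$. Extending scalars, we may assume that $L$ is
algebraically closed. Put $x=x_1$, $D'=C_D(x)$ and
$\CV'=V_2\cup\cdots\cup V_r$. The algebra $D'$ contains the triangular system
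$E_2,\ldots,E_r$.

Let $M_t$ be the $L[x]$-torsion submodule of $M$. Choose
$\mu_1,\ldots,\mu_q\in L$ such that $\prod(x-\mu_i)$ kills $W\cap M_t$, and put
$N_j=\ker\prod_{i\leq j}(x-\mu_i)$. Slice $W$ by the chain of
$D'\t L$-submodules
$$0=N_0\subseteq N_1\subseteq\cdots\subseteq N_q\subseteq M_t\subseteq M.$$
The operator $x-\mu_j$ maps $W\cap N_j$ into $W^+\cap N_{j-1}$. By Lemma
\ref{eigen}, the kernel of this map has dimension at most $b$. Hence
$$\dim(W\cap N_j)\leq\dim(W^+\cap N_{j-1})+b\leq\dim(W\cap N_{j-1})+2b.$$
So the first $q$ slices have dimension at most $2b$. The next slice is zero.
The last slice $\overline W$ lies in the torsion-free $L[x]$-module $M/M_t$,
and $b_{\{x\}}(\overline W)\leq b$. Replace it by the spaces given by Lemma
\ref{free}. Together with (\ref{slice}), this gives (\ref{three}). $\Box$

{\bf Proof of Theorem \ref{sub2}}.

The domain $A$ has finite Gelfand-Kirillov dimension, so it is Ore on both
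sides. Put $D=Q(A)$. Let $L\subseteq M_s(D)$, and let $t_1,\ldots,t_m\in L$ be
algebraically independent over $K$. Let $D$ act on $M=M_s(D)$ from the left and
the $t_i$ from the right. Then $M$ is torsion-free over $K[t_1,\ldots,t_m]$, so
Proposition \ref{iso} applies over the base field $K$.

Let $A_{\leq i}$ be the span of the words of length at most $i$ in a finite
generating set of $A$. Put $f(i)=\dim A_{\leq i}$ and $W=M_s(A_{\leq i})$.
Choose a common left denominator $a\in A$ for $V$, and a common right
denominator $a'\in A$ for the entries of the $t_j$. For some $k$ independent of
$i$,
$$W+\sum_{v\in V}vW\subseteq a^{-1}M_s(A_{\leq i+k}),\qquad
W+\sum_jWt_j\subseteq M_s(A_{\leq i+k})\,a'^{-1}.$$
Hence $b_\CV(W)\leq2s^2(f(i+k)-f(i))$. With $n=r+m$, Proposition \ref{iso} gives
$$f(i+k)\geq f(i)+c_1f(i)^{1-1/n}$$
for a constant $c_1>0$. Since $f(i)\geq1$, it follows that
$f(i+k)^{1/n}\geq f(i)^{1/n}+c_2$ for a constant $c_2>0$. So $f(i)$ grows at
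least like $i^n$, and $\GK(A)\geq r+m$. $\Box$

\section{Algebraic Darboux Coordinates, Proof of Theorem \ref{darb}}\label{s4}

The field $F$ will be the function field of a family of rational curves. The
functions $u_j$ will be Taylor coefficients of these curves at one point. We
use the following result; see also \cite{JLR}, Lemma 5.2, for the passage from
free to very free curves.

\begin{theorem}\label{Xu}
{\rm (Xu \cite{Xu})} Let $Y$ be a complex klt Fano variety. Then there is a
morphism $f:\PP^1\to Y_{\rm reg}$ such that $f^*T_Y$ is ample.
\end{theorem}

{\bf Proof of Theorem \ref{darb}}.

{\it Step 1: a compactification.} Rescale the grading so that the degrees
occurring in $P$ have greatest common divisor $1$. Let $c>0$ be the weight of
$\omega$. Put $Y={\rm Proj}\,P[z]$ with $\deg z=1$, and let $H=Y\setminus X$.

The ring $P$ is Gorenstein with rational singularities \cite{Bea}, and hence so
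is $P[z]$. The action of $\C^*$ on ${\rm Spec}\,P[z]$ is free in codimension
one. The quotient of a klt cone with this property is a klt Fano variety
\cite{Kol2}, so Theorem \ref{Xu} applies to $Y$.

Near a general point of $H$, the variety $Y$ is the product of an open subset
of $H$ and a line. The coordinate $w$ on the line has degree $-1$ and defines
$H$. In this chart the Euler vector field is $\xi=-w\,\der/\der w$, and
$$\omega=w^{-c}(\alpha+\beta\wedge dw/w)$$
with forms $\alpha,\beta$ on $H$. Hence there is a smooth open set
$Y^\circ\subseteq Y$, whose complement has codimension at least two, on which
\begin{enumerate}
\item $H$ is smooth,
\item $\xi$ is a nowhere zero section of $T_Y(-\log H)$,
\item $T_Y(-\log H)/\OO\xi=T_Y/\OO(H)\xi$,
\item $\omega$ is a perfect alternating pairing on $T_Y(-\log H)$ with values
in $\OO(cH)$.
\end{enumerate}

Take $f$ as in Theorem \ref{Xu}. After a general deformation, its image lies in
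$Y^\circ$ and it is transverse to $H$ (\cite{Kol}, II.3). The divisor
$\delta=f^*H$ is nonzero, because $X$ is affine. Choose a coordinate $t$ on
$\PP^1$ with $0,\infty\notin\delta$. Let $p(t)$ be the monic polynomial with
zero divisor $\delta$, and put $b=c\deg p$.

{\it Step 2: the bundle $\CE=f^*T_Y(-\log H)$ is ample.} By property 3,
$\CE/\OO\xi$ is a quotient of $f^*T_Y$, so it is ample. Thus all the summands
of $\CE$ have nonnegative degree.

Suppose that one has degree zero. Then there is a nonzero map
$\eta:\CE\to\OO$. It cannot factor through $\CE/\OO\xi$, so we may assume that
$\eta(\xi)=1$. Pulling back by $df$ turns $\eta$ into a one-form on $\PP^1$.
This form is regular outside $\delta$ and has residue $-1$ at every point of
$\delta$. That contradicts the residue theorem.

{\it Step 3: a symplectic frame.} The bundle $\CE$ has a perfect alternating
pairing with values in $\OO(c\delta)\simeq\OO(b)$. Pairing with a direct
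summand $\OO(a)$ gives a split surjection $\CE\to\OO(b-a)$. So $\CE$ contains a
nondegenerate subbundle $\OO(a)\oplus\OO(b-a)$. Pass to its orthogonal
complement and repeat.

We obtain a frame $e_1,\ldots,e_{2n}$ of $\CE$ over the affine line, and
integers $a_j\geq1$ with $a_i+a_{n+i}=b$, such that
\begin{equation}\label{sections}
H^0(\CE)=\bigoplus_j\C[t]_{\leq a_j}\,e_j .
\end{equation}
Moreover $p^c\omega(e_i,e_{n+i})=1$, and $\omega(e_j,e_k)=0$ unless $|j-k|=n$.

{\it Step 4: the family of curves.} Let $\CH$ be the scheme of morphisms
$f':\PP^1\to Y^\circ$ with $f'(\delta)\subseteq H$ and $f'(0)=f(0)$. The scheme
of all morphisms is smooth at $f$. Since $H^1(\CE(-1))=0$, the imposed
conditions are independent there. So $\CH$ is smooth at $f$, and its tangent
space consists of the sections in (\ref{sections}) which vanish at $t=0$.
Replace $\CH$ by a smooth connected neighbourhood of $f$. Then $f'^*H=\delta$
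for all $f'\in\CH$, since the two divisors have the same degree.

Choose formal Darboux coordinates $y=(y_1,\ldots,y_{2n})$ centred at the smooth
point $f(0)$ of $X$. Let $\Gamma(t)\in{\rm GL}_{2n}(\C[[t]])$ be the inverse of
the matrix $(dy_k(e_j))$. For $f'\in\CH$ define the column of power series
$$v(t)=\Gamma(t)\bigl(y(f'(t))-y(f(t))\bigr),\qquad
v_j(t)=\sum_{k\geq1}v_{j,k}t^k .$$
Since $f'(0)=f(0)$, each $v_{j,k}$ is a polynomial in a finite jet of $f'$. It
is therefore a {\em regular function} on $\CH$.

The matrix $\Gamma(t)$ does not depend on $f'$, and $\omega$ has constant
coefficients in the coordinates $y$. Hence, for any tangent vectors
$\sigma,\sigma'$ at any point $f'\in\CH$,
\begin{equation}\label{expand}
p(t)^c\,\omega(\sigma(t),\sigma'(t))
=\sum_{i=1}^n\bigl(dv_i(t)\wedge dv_{n+i}(t)\bigr)(\sigma,\sigma')
\quad{\rm in}\ \C[[t]].
\end{equation}
Here $d$ is the differential on $\CH$.

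At $f$, the series $dv_j(t)(\sigma)$ is the coefficient of $e_j$ in $\sigma$.
By (\ref{sections}), the functions $v_{j,k}$ with $1\leq k\leq a_j$ are \'etale
coordinates on $\CH$ at $f$. So the equations
$$v_{j,k}=0\qquad(1\leq k<a_j)$$
define, near $f$, a smooth irreducible variety $Z$ of dimension $2n$. The
functions $u_j=v_{j,a_j}$ are \'etale coordinates on $Z$.

{\it Step 5: comparison of the forms.} Let $\sigma,\sigma'$ be tangent to $Z$
at $f'$. They are global sections of $f'^*T_Y(-\log H)$. By property 4, the
left hand side of (\ref{expand}) is a polynomial in $t$ of degree at most $b$.

On $Z$ we have $v_j(t)=u_jt^{a_j}+O(t^{a_j+1})$, and $a_i+a_{n+i}=b$. So the
right hand side of (\ref{expand}) equals
$$t^b\sum_i(du_i\wedge du_{n+i})(\sigma,\sigma')+O(t^{b+1}).$$
The degree bound forces the error term to vanish. Thus, for any
$t_0\in\C\setminus(\delta\cup\{0\})$, the evaluation map
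${\rm ev}:Z\to X_{\rm reg}$, $f'\mapsto f'(t_0)$, satisfies
$${\rm ev}^*\omega=\frac{t_0^{\,b}}{p(t_0)^c}\sum_{i=1}^ndu_i\wedge du_{n+i}.$$
The right hand side is nondegenerate, so ${\rm ev}$ is \'etale. Hence
$F=\C(Z)$ is a finite extension of $\C(X)$. It remains to multiply
$u_1,\ldots,u_n$ by the constant $t_0^{\,b}/p(t_0)^c$. $\Box$

\end{document}
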